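\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\vertiii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\SArm}{\mathrm{SA}}
\newcommand{\Cwp}{C_{\mathrm{wp}}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\Tr}{\operatorname{Tr}}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{On the Schur--Agler Norm and Its Weak Product Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

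\begin{document}
\maketitle

\begin{abstract}
Hartz and Wang bounded the Schur--Agler norm of a homogeneous polynomial in $d$ variables from below by two weak product norms, and compared these with the Hardy norm. We find the best constants in this comparison, up to an absolute factor, for every $d$ and every degree. In particular, their constant $\binom{2d-2}{d-1}$ can be replaced by $2^d-1$, and the order $2^d$ is optimal. We then show that in each fixed degree, the weak product norms yield exactly Dixon's 1976 lower bound for the constant in von Neumann's inequality. Finally, we improve Dixon's bound by a power of $d$ in every degree $n\ge4$. For quartic polynomials, the improvement is from $d^{1/2}$ to $d^{3/4}/\log d$.

\medskip
\noindent Keywords: Schur--Agler norm, von Neumann's inequality, weak product, Hankel operator, random tensor

\noindent MSC (2020): Primary 47A13; Secondary 47B35, 60B20
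\end{abstract}

\section{Introduction}

Von Neumann's inequality \cite{vN} says that $\|p(T)\|\le\|p\|_\infty$ for every Hilbert space contraction $T$ and every polynomial $p$. And\^o \cite{Ando} extended it to commuting pairs, and Varopoulos \cite{Varo} showed that it fails for commuting triples. The failure is measured by comparing the supremum norm on $\mathbb D^d$ with the Schur--Agler norm
\[
\|p\|_{\SArm}=\sup\{\|p(\mathbf T)\| : \mathbf T \text{ is a commuting $d$-tuple of contractions}\}.
\]
Let $P_n=P_{d,n}$ be the space of homogeneous polynomials of degree $n$ in $d$ variables, and put
\[
N_n=\dim P_n=\binom{n+d-1}{d-1},\qquad C(d,n)=\sup_{0\ne p\in P_n}\frac{\|p\|_{\SArm}}{\|p\|_\infty}.
\]
We write $A\lesssim B$ if $A\le CB$ with an absolute constant $C$, and $A\approx B$ if also $B\lesssim A$. Subscripts list the parameters on which $C$ may depend.

For fixed $d\ge3$, Hartz \cite{Hartz} proved that $C(d,n)\lesssim_d(\log(n+1))^{d-3}$. The recent preprint \cite{Triples} announces that no universal constant exists for arbitrary polynomials in commuting triples. Our concern is the dependence on $d$. For fixed $n\ge2$, Dixon \cite{Dixon} proved that
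\begin{equation}\label{eq:Dixon}
d^{\frac12\lfloor\frac{n-1}2\rfloor}\lesssim_n C(d,n)\lesssim_n d^{\frac n2-1}.
\end{equation}
The exponents agree for $n=2,3$. It is stated in \cite{GMS} that the upper bound is attained for all $n$, but for $n\ge4$ the operators used there are not contractions; see the Appendix. The left side of \eqref{eq:Dixon} is the best lower bound that we know of in the literature.

Hartz and Wang \cite{HW} obtained lower bounds for the Schur--Agler norm of an arbitrary $p\in P_n$ in terms of the weak product norms
\[
\vertiii p_1=\max_{0\le k\le n}\|p\|_{P_k\odot P_{n-k}},\qquad
\vertiii p_2=\max_{0\le k\le n-1}\|p\|_{Z\odot P_k\odot P_{n-k-1}},
\]
whose definitions are recalled in Section \ref{sec:pre}. With $\|\cdot\|_2$ denoting the norm of $H^2(\mathbb D^d)$, their Theorems 1.4 and 1.5 state that
\begin{equation}\label{eq:HW}
\|p\|_2\le\vertiii p_1\le\vertiii p_2\le\|p\|_{\SArm},\qquad
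\vertiii p_1^2\le\binom{2d-2}{d-1}\|p\|_2^2,\qquad \vertiii p_2\le\sqrt d\,\vertiii p_1 .
\end{equation}
The binomial coefficient has order $4^d/\sqrt d$. Our first result gives the true size of
\[
K_j(d,n)=\sup_{0\ne p\in P_n}\frac{\vertiii p_j^2}{\|p\|_2^2},\qquad j=1,2.
\]

\begin{thm}\label{thm:A}
There is an absolute constant $c>0$ such that for all $d,n\ge1$,
\[
c\,\frac{N_n}{N_{\lceil n/2\rceil}}\le K_1(d,n)\le 3\,\frac{N_n}{N_{\lceil n/2\rceil}},\qquad
c\,\frac{N_n}{N_{\lfloor n/2\rfloor}}\le K_2(d,n)\le 2\,\frac{N_n}{N_{\lfloor n/2\rfloor}}-1.
\]
In particular,
\[
\vertiii p_1\le\vertiii p_2\le\sqrt{2^d-1}\,\|p\|_2\qquad\text{for all }p\in P_{d,n},
\]
and $K_1(d,n)\approx K_2(d,n)\approx2^d$ whenever $n\ge d^2$.
\end{thm}

The proof in \cite{HW} covers a simplex by half-size copies of itself, using \cite{XLZ}. We replace this by an explicit fractional covering. For fractional coverings of general convex bodies, see \cite{AS,Gor}.

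Next, we determine how large a violation of von Neumann's inequality the weak product norms can detect. Put $\Cwp(d,n)=\sup\{\vertiii p_2/\|p\|_\infty : 0\neq p\in P_n\}$, so that $\Cwp(d,n)\le C(d,n)$.

\begin{prop}\label{prop:B}
For $d,n\ge2$,
\[
\Cwp(d,n)\approx_n d^{\frac12\lfloor\frac{n-1}2\rfloor}\qquad\text{and}\qquad
\frac{2^{d/2}}{\sqrt{d\log d}}\lesssim\sup_n\Cwp(d,n)\le2^{d/2}.
\]
\end{prop}

The second statement identifies the rate of the exponential growth observed in \cite[Remark 7.8]{HW}. The first shows that \eqref{eq:HW} cannot lead past Dixon's lower bound. A different construction does, in every degree in which \eqref{eq:Dixon} leaves a gap.

\begin{thm}\label{thm:C}
For $d\ge2$ and $n\ge4$,
\[
C(d,n)\gtrsim_n\begin{cases} d^{\frac{n-1}4}/\log d,& n\text{ even},\\[2pt] d^{\frac{n-1}4+\frac1{62}}/(\log d)^7,& n\text{ odd}.\end{cases}
\]
Consequently, for $n\geq2$, the lower bound in \eqref{eq:Dixon} has the correct order if and only if $n\le3$.
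\end{thm}

Thus the exponent improves by $1/4$ in even degrees and by $1/62$ in odd degrees. We do not determine the exact order of $C(d,n)$ for $n\ge4$. In degree four, for instance, the bounds are $d^{3/4}/\log d\lesssim C(d,4)\lesssim d$.

Random coefficients have been used in this subject since \cite{Varo,Dixon}; see \cite{BEG} for a related use in quantum query complexity. Independent coefficients give a small supremum norm, but they also give Hankel matrices of full rank. To prove Theorem \ref{thm:C}, we construct coefficient arrays whose injective norm is almost as small as in the independent case, while every balanced flattening has much smaller rank.

Section \ref{sec:pre} collects the tools. Section \ref{sec:wp} contains the proofs of Theorem \ref{thm:A} and Proposition \ref{prop:B}. Theorem \ref{thm:C} is proved in Section \ref{sec:methods}, independently of Section \ref{sec:wp}. The Appendix discusses \cite{GMS}.

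\section{Preliminaries}\label{sec:pre}

\subsection{Weak products and Hankel operators}
The norm $\|p\|_{P_k\odot P_l}$ is the infimum of $\sum_j\|f_j\|_2\|g_j\|_2$ over all representations $p=\sum_jf_jg_j$ with $f_j\in P_k$ and $g_j\in P_l$. The norm $\|p\|_{Z\odot P_k\odot P_l}$ is the infimum of $\sum_i\|p_i\|_{P_k\odot P_l}$ over all representations $p=\sum_{i=1}^dz_ip_i$ with $p_i\in P_{k+l}$. For $q=\sum q_\gamma z^\gamma\in P_n$, let
\[
A_k(q)=\big\|[q_{\alpha+\beta}]_{|\alpha|=k,\,|\beta|=n-k}\big\|,\qquad B_k(q)=\max_{1\le i\le d}A_k(M_{z_i}^*q),
\]
where $M_{z_i}$ is multiplication by $z_i$ on $H^2(\mathbb D^d)$. By \cite[Lemma 2.1]{HW}, $A_k$ and $B_k$ are the dual norms of $\|\cdot\|_{P_k\odot P_{n-k}}$ and $\|\cdot\|_{Z\odot P_k\odot P_{n-k-1}}$ under the $H^2$ pairing. Hence
\begin{equation}\label{eq:dual}
K_1(d,n)=\max_k\sup_{q\ne0}\frac{\|q\|_2^2}{A_k(q)^2},\qquad K_2(d,n)=\max_k\sup_{q\ne0}\frac{\|q\|_2^2}{B_k(q)^2}.
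\end{equation}

\subsection{Gaussian estimates}
For matrices, $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ are the operator, Hilbert--Schmidt and trace norms. Let $g=(g_i)$ be a standard real Gaussian vector. We use three known facts.
\begin{itemize}
\item[(G1)] If $F$ is $L$-Lipschitz, then $\PP(F(g)>\EE F(g)+tL)\le e^{-t^2/2}$ for $t\geq0$.
\item[(G2)] \cite[Theorem 1.5]{Tropp} Let $Y_i$ be matrices with at most $M$ rows and columns, and let $\sigma^2=\max(\|\sum Y_i^*Y_i\|,\|\sum Y_iY_i^*\|)$. Then $\PP(\|\sum g_iY_i\|>t\sigma)\le2Me^{-t^2/2}$ for $t\ge0$.
\item[(G3)] \cite[Theorem 1.2 and Lemma 2.5]{BBH} If the $Y_i$ are self-adjoint of size $M\geq2$, and $v^2$ is the norm of the covariance matrix of the entries of $X=\sum g_iY_i$, then $\EE\|X\|\lesssim\sigma+v(\log M)^{3/2}$.
\end{itemize}

\subsection{Random multilinear maps}
\begin{lem}\label{lem:net}
Let $\Phi$ be a random $s$-linear map with values in a normed space, defined on real normed spaces whose dimensions add up to $M$. Suppose that $\PP(\|\Phi(x)\|>\mu+t\sigma)\le2e^{-t^2/2}$ for all $t\ge0$ and all $x$ in the product of the unit balls. Then $\|\Phi\|\lesssim_s\mu+\sigma\sqrt M$ with probability at least $1-e^{-M}$.
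\end{lem}
\begin{proof}
Choose a $\frac1{2s}$-net in each unit ball, so that the product of the nets has at most $(1+4s)^M$ points. By telescoping, $\|\Phi\|$ is at most twice the maximum over these points. Apply the union bound.
\end{proof}

When the variables are matrices, it pays to use smaller nets for matrices of small rank. Let $1\le k\le D$ and $D\ge2$. For $y=(y_1,\dots,y_s)$ with $y_u\in\RR^{D\times k}$, write
\[
\pi(y)=\prod_u\|y_u\|_2,\qquad \pi_v(y)=\|y_v\|\prod_{u\ne v}\|y_u\|_2 .
\]

\begin{lem}\label{lem:rank}
Let $\Phi$ be a random $s$-linear map on $\RR^{D\times k}$ with values in a normed space.
\begin{enumerate}
\item Fix $v$. Suppose that $\PP\big(\|\Phi(y)\|>\Lambda\pi(y)+t\Lambda D^{-1/2}\pi_v(y)\big)\le2e^{-t^2/2}$ for all $y$ and $t\geq0$. Then with probability at least $1-2e^{-D}$,
\begin{equation}\label{eq:rank}
\|\Phi(y)\|\lesssim_s\Lambda\sqrt r\,\pi_v(y)\quad\text{whenever $1\le r\le k$ and all $y_u$ have rank at most $r$.}
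\end{equation}
\item If \eqref{eq:rank} holds for every $v$, then $\|\Phi(y)\|\lesssim_s\Lambda\sqrt{\log D}\,\pi(y)$ for all $y$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A matrix of rank at most $r$ factors as $y'y''$, where $y'\in\RR^{D\times r}$ is a contraction and $y''\in\RR^{r\times k}$ has the same nonzero singular values as the given matrix. Regard $\Phi(y_1'y_1'',\dots,y_s'y_s'')$ as a $2s$-linear map. Use the operator norm on all $y_u'$ and on $y_v''$, and the Hilbert--Schmidt norm on the other $y_u''$. On the unit balls, $\pi_v\le1$ and $\pi\le\sqrt r$. The total dimension lies between $rD$ and $2srD$. Apply Lemma \ref{lem:net}, and sum the failure probabilities over $r$.

(2) Write $y_u=\sum_{0\le j\le\log_2k}y_u^j$, where $y_u^j$ is the part of the singular value decomposition with indices in $[2^j,2^{j+1})$. Since the singular values decrease, $\sum_j2^j\|y_u^j\|^2\le2\|y_u\|_2^2$. By the Cauchy--Schwarz inequality,
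\[
\sum_j2^{j/2}\|y_u^j\|\lesssim\sqrt{\log D}\,\|y_u\|_2 .
\]
Denote partial sums by $y_u^{\le j}$ and $y_u^{<j}$. Grouping terms by the largest index and its last occurrence gives
\[
\Phi(y)=\sum_{v,j}\Phi(y_1^{\le j},\dots,y_{v-1}^{\le j},y_v^j,y_{v+1}^{<j},\dots,y_s^{<j}).
\]
Apply \eqref{eq:rank} to each term with $r=\min(2^{j+1},k)$.
\end{proof}

\section{The Weak Product Norm}\label{sec:wp}

\subsection{The upper bounds}
We compare multi-indices entrywise, and write $s(\alpha)$ for the number of nonzero entries of $\alpha$.

\begin{lem}\label{lem:cover}
Let $n=k+l$ with $k\ge1$ and $l\ge0$. For $|\alpha|=k$, put $w(\alpha)=\binom{l+s(\alpha)-1}{l}^{-1}$. Then
\[
\sum_{|\alpha|=k,\ \alpha\le\gamma}w(\alpha)\ge1\quad\text{whenever }|\gamma|=n,\qquad\text{and}\qquad
\sum_{|\alpha|=k}w(\alpha)=1+\frac nk\Big(\frac{N_n}{N_l}-1\Big).
\]
\end{lem}
\begin{proof}
Fix $\gamma$. For $\beta\le\gamma$ with $m=|\beta|\le l$, let $I=\{i:\beta_i<\gamma_i\}$, $j=|I|\geq1$ and $b=\sum_{i\in I}\beta_i$. Define
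\[
\mu(\beta)=\frac{m!\,(j-1)!}{(m+j)!},\qquad r(\beta)=\sum_{i\in I}(\beta_i+1)=b+j.
\]
(The product $r(\beta)\mu(\beta)$ is the probability that a P\'olya urn with capacities $\gamma_i$ passes through $\beta$.) Passing from $\beta$ to $\beta-e_i$ leaves $j$ unchanged if $i\in I$, and increases it by one otherwise. So for $m\ge1$,
\[
\sum_{i:\,\beta_i>0}\beta_i\,\mu(\beta-e_i)=b\,\frac{(m-1)!\,(j-1)!}{(m+j-1)!}+(m-b)\frac{(m-1)!\,j!}{(m+j)!}=r(\beta)\mu(\beta).
\]
Sum this over all $\beta\le\gamma$ of length $m$. The left side becomes the sum of $r(\beta')\mu(\beta')$ over all $\beta'\le\gamma$ of length $m-1$. Since $r(0)\mu(0)=1$, it follows that the sum of $r(\beta)\mu(\beta)$ over $|\beta|=l$ equals $1$. For such $\beta$ we have $r(\beta)\le l+j$ and $j=s(\gamma-\beta)$, so $r(\beta)\mu(\beta)\le w(\gamma-\beta)$. This proves the inequality.

There are $\binom dj\binom{k-1}{j-1}$ multi-indices with $|\alpha|=k$ and $s(\alpha)=j$. Moreover,
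\[
\binom{k-1}{j-1}\Big/\binom{l+j-1}l=\binom{n-1}{k-j}\Big/\binom{n-1}{k-1}.
\]
By Vandermonde's identity, the total weight is therefore
\[
\frac{\binom{n+d-1}k-\binom{n-1}k}{\binom{n-1}{k-1}}=\frac nk\,\frac{N_n}{N_l}-\frac lk.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}, upper bounds]
For $q\in P_n$, let $\rho_l=\max_{|\alpha|=n-l}\|M_{z^\alpha}^*q\|_2^2$. This is nondecreasing in $l$. The norm of a matrix dominates the norms of its rows and columns. So for every $j$,
\[
A_j(q)^2\ge\rho_{\max(j,n-j)}\ge\rho_{\lceil n/2\rceil},\qquad B_j(q)^2\ge\rho_{\max(j,n-1-j)}\ge\rho_{\lfloor n/2\rfloor}.
\]
If $l<n$ and $k=n-l$, then Lemma \ref{lem:cover} gives
\[
\|q\|_2^2\le\sum_{|\alpha|=k}w(\alpha)\sum_{\gamma\ge\alpha}|q_\gamma|^2\le\Big(1+\frac nk\Big(\frac{N_n}{N_l}-1\Big)\Big)\rho_l .
\]
Now use \eqref{eq:dual}. For $K_2$, take $l=\lfloor n/2\rfloor$, so that $n/k\le2$. For $K_1$ and $n\geq2$, take $l=\lceil n/2\rceil$, so that $n/k\le3$. Clearly $K_1(d,1)=1$. Finally,
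\begin{equation}\label{eq:ratio}
\frac{N_n}{N_{\lfloor n/2\rfloor}}=\prod_{i=1}^{d-1}\frac{n+i}{\lfloor n/2\rfloor+i}\le2^{d-1},\qquad
\frac{N_n}{N_{\lceil n/2\rceil}}\ge\Big(\frac n{n/2+d}\Big)^{d-1}\gtrsim2^d\quad(n\ge d^2).
\end{equation}
Thus $K_2(d,n)\le2^d-1$, and the last assertion of the theorem will follow from the lower bounds.
\end{proof}

\subsection{The lower bounds}
Call a random element of $P_n$ \emph{standard} if its coefficients are independent standard real Gaussians.

\begin{lem}\label{lem:Hankel}
Let $d\ge2$ and $1\le l\le4d^2$. If $g_1,\dots,g_d\in P_{2l}$ are standard, but not necessarily independent, then $\EE\max_iA_l(g_i)^2\lesssim N_l$.
\end{lem}
\begin{proof}
Let $g\in P_{2l}$ be standard, $X=[g_{\alpha+\beta}]_{|\alpha|=|\beta|=l}$ and $N=N_l\ge d$. Then $\EE X^2=NI$, and the parameter in (G3) is
\[
v^2=\max_{|\gamma|=2l}\#\{\alpha:|\alpha|=l,\ \alpha\le\gamma\}.
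\]
We claim that $v^2(\log N)^3\lesssim N$. If $l\le d/8$, then $v^2\le\max_\gamma\prod_i(\gamma_i+1)\le4^l$ and $N\ge\binom dl\ge8^l$. So $v^2\le N^{2/3}$, which suffices.

If $l>d/8$, put $x=l/(l+d)$. Then $x\ge1/9$ and $x^{l/d}\ge e^{-1}$. For the maximizing $\gamma$, convexity of $t\mapsto x^t$ gives
\[
v^2x^l(1-x)^d\le\sum_{\alpha\le\gamma}x^{|\alpha|}(1-x)^d=\prod_i(1-x^{\gamma_i+1})\le\exp(-d\,x^{1+2l/d})\le e^{-d/(9e^2)}.
\]
The binomial distribution with parameters $l+d$ and $x$ has mode $l$, so
\[
Nx^l(1-x)^d=\frac d{l+d}\binom{l+d}lx^l(1-x)^d\ge\frac1{(l+d+1)^2}.
\]
Hence $v^2/N\le(l+d+1)^2e^{-d/(9e^2)}$. Since $l\le4d^2$ and $\log N\le d\log(l+1)$, the claim follows.

By (G3), $\EE\|X\|\lesssim\sqrt N$. As $\|X\|$ is $v$-Lipschitz in the coefficients, (G1) and the union bound give $\EE\max_iA_l(g_i)^2\lesssim N+v^2\log d\lesssim N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}, lower bounds]
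The case $d=1$ is trivial, and $K_1(d,1)=1$, $K_2(d,1)=d$. So let $d,n\ge2$, and put $k=\lfloor n/2\rfloor$.

Suppose first that $n\le8d^2$, and let $g\in P_n$ be standard. Then
\begin{equation}\label{eq:AB}
\EE A_k(g)^2\lesssim N_{\lceil n/2\rceil},\qquad \EE B_k(g)^2\lesssim N_{\lfloor n/2\rfloor}.
\end{equation}
For even $n$, this follows from Lemma \ref{lem:Hankel} and $B_k\le A_k$. For odd $n$, each $M_{z_i}^*g$ is standard in $P_{2k}$, which gives the second estimate. Also, $g$ has the distribution of $M_{z_1}^*g'$ for a standard $g'\in P_{2k+2}$, and $A_k(M_{z_1}^*g')\le A_{k+1}(g')$. This gives the first. By \eqref{eq:dual}, $N_n=\EE\|g\|_2^2\le K_1(d,n)\,\EE A_k(g)^2$, and likewise for $K_2$ and $B_k$. Both lower bounds follow.

Now suppose that $n>8d^2$. By \eqref{eq:ratio} and $K_1\le K_2$, it suffices to show that $K_1(d,n)\gtrsim2^d$. Put
\[
r=\lfloor n/(4d^2)\rfloor,\qquad n_0=\lfloor n/r\rfloor,\qquad l=\lceil n_0/2\rceil+d.
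\]
Then $4d^2\le n_0<6d^2$ and $l\le4d^2$. For $a\in\NN_0^{d-1}$, let $g_a$ be independent standard Gaussians if $|a|\le n_0$, and zero otherwise. Define
\[
q=\sum_{|a|\le n_0}g_a\,z_1^{ra_1}\cdots z_{d-1}^{ra_{d-1}}z_d^{n-r|a|}.
\]
Label the rows and columns of the matrix defining $A_k(q)$ by the first $d-1$ entries of their multi-indices. An entry can be nonzero only if its labels have the form $ra+\rho$ and $rb-\rho$ for some $\rho\in\{0,\dots,r-1\}^{d-1}$, and then it equals $g_{a+b}$. Here
\[
|a|\le\frac n{2r}\le l,\qquad |b|\le\frac{n+1}{2r}+d-1\le l.
\]
So the matrix is a direct sum, over $\rho$, of submatrices of $[g_{a+b}]_{|a|,|b|\le l}$. The latter is the matrix $X$ of Lemma \ref{lem:Hankel} with some coefficients replaced by zero. By Jensen's inequality, $\EE A_k(q)^2\lesssim N_l$. Since $\EE\|q\|_2^2=N_{n_0}$, we conclude that
\[
K_1(d,n)\gtrsim\frac{N_{n_0}}{N_l}\ge\Big(\frac{n_0}{n_0/2+3d}\Big)^{d-1}\gtrsim2^d.\qedhere
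\]
\end{proof}

\subsection{Comparison with the supremum norm}
\begin{proof}[Proof of Proposition \ref{prop:B}]
Let $n\le8d^2$ and let $g\in P_n$ be standard. The Kahane--Salem--Zygmund inequality \cite[Chapter 6]{Kahane} gives $\EE\|g\|_\infty^2\lesssim dN_n\log n$. By duality, $\|g\|_2^2\le\Cwp(d,n)\|g\|_\infty B_{\lfloor n/2\rfloor}(g)$. Taking expectations and using \eqref{eq:AB}, we obtain
\[
\Cwp(d,n)^2\gtrsim\frac{N_n}{N_{\lfloor n/2\rfloor}\,d\log n}.
\]
For fixed $n$, the right side has order $d^{\lfloor(n-1)/2\rfloor}$. For $n=2d^2$, it has order $2^d/(d\log d)$. Since $\Cwp\ge1$ always, both lower bounds follow. The bound $\Cwp\le2^{d/2}$ is immediate from Theorem \ref{thm:A}.

Finally, write $p=\sum z_ip_i$ with $p_i=\partial_ip/n$. Cauchy's estimate for $\lambda\mapsto p(z+\lambda w)$, with $z,w\in\mathbb T^d$, gives $\sum_i|p_i(z)|\le2^n\|p\|_\infty$. On $P_{n-1}$, the $L^2(\mathbb T^d)$ norm is at most $2^{(n-1)/2}$ times the $L^1(\mathbb T^d)$ norm \cite{Bayart}. Hence $\sum_i\|p_i\|_2\lesssim_n\|p\|_\infty$, and Theorem \ref{thm:A} yields
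\[
\vertiii p_2\le K_1(d,n-1)^{1/2}\sum_i\|p_i\|_2\lesssim_n d^{\frac12\lfloor\frac{n-1}2\rfloor}\|p\|_\infty.\qedhere
\]
\end{proof}

\section{Methods of Constructing Commuting Tuples}\label{sec:methods}

\subsection{Arrays and their realizations}
We regard $a\in(\RR^m)^{\otimes n}$ both as an array $a(i_1,\dots,i_n)$ and as an $n$-linear form, whose variables we call \emph{slots}. Let $\|a\|_2$ be the Euclidean norm of the array, and let $\|a\|_{\inj}$ be the norm of the form on real Euclidean unit vectors. Let $\|a\|_{\mix}$ be its norm when the first $n-1$ slots carry the $\ell^\infty$ norm instead. Then
\begin{equation}\label{eq:mix}
\|a\|_{\mix}\le m^{(n-1)/2}\|a\|_{\inj}.
\end{equation}

\begin{defn}
A \emph{realization} of $a$ with constant $\kappa>0$ consists of commuting contractions $T_{v,i}$ ($1\le v\le n$, $1\le i\le m$) and unit vectors $\xi,\eta$ such that
\[
a(i_1,\dots,i_n)=\kappa\,\langle T_{1,i_1}\cdots T_{n,i_n}\xi,\eta\rangle.
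\]
Let $\kappa(a)$ be the infimum of these constants, and for $a\neq0$ put
\[
\Theta(a)=\frac{\|a\|_2^2}{\sqrt m\,\kappa(a)\,\|a\|_{\mix}}.
\]
\end{defn}

The polynomial $p=\sum a(i_1,\dots,i_n)z_{1,i_1}\cdots z_{n,i_n}$ in $nm$ variables satisfies $\|p\|_{\SArm}\ge\|a\|_2^2/\kappa(a)$. Splitting each slot into real and imaginary parts gives $\|p\|_\infty\le2^n\sqrt m\,\|a\|_{\mix}$. Therefore
\begin{equation}\label{eq:Theta}
C(nm,n)\ge2^{-n}\Theta(a).
\end{equation}
Real operators will be complexified without comment. The first lemma is the construction of Varopoulos \cite{Varo}.

\begin{lem}\label{lem:cubic}
Every nonzero $U\in(\RR^D)^{\otimes3}$ has a realization with constant $\|U\|_{\inj}$ on a space of dimension $6D+2$.
\end{lem}
\begin{proof}
Assume that $\|U\|_{\inj}=1$. Let $J$ be the disjoint union of the index sets of the three slots. Extend $U$ to a symmetric array on $J^3$ that vanishes unless its indices come from three different slots. Each matrix $U(s,\cdot,\cdot)$ is then a contraction. On the space with orthonormal basis $\xi,\eta,e_s,f_s$ ($s\in J$), put
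\[
T_s\xi=e_s,\qquad T_se_t=\sum_uU(s,t,u)f_u,\qquad T_sf_u=\delta_{su}\eta,\qquad T_s\eta=0.
\]
These are contractions. They commute by symmetry, and $T_sT_tT_u\xi=U(s,t,u)\eta$.
\end{proof}

The second lemma reduces Theorem \ref{thm:C} to degrees four and five.

\begin{lem}\label{lem:glue}
For every nonzero $a\in(\RR^m)^{\otimes n}$, there is $a'\in(\RR^m)^{\otimes(n+2)}$ with $\Theta(a')\gtrsim\sqrt m\,\Theta(a)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:net} and Hoeffding's inequality, there is $h\in(\RR^m)^{\otimes3}$ with entries $\pm1$ and $\|h\|_{\inj}\lesssim\sqrt m$. Put
\[
a'(i_1,\dots,i_{n+2})=a(i_1,\dots,i_n)\,h(i_n,i_{n+1},i_{n+2}).
\]
Then $\|a'\|_2^2=m^2\|a\|_2^2$. If $T$ and $S$ realize $a$ and $h$, then $a'$ is realized by $T_{v,i}\otimes I$ ($v<n$), $T_{n,i}\otimes S_{1,i}$, $I\otimes S_{2,i}$ and $I\otimes S_{3,i}$. So $\kappa(a')\lesssim\sqrt m\,\kappa(a)$ by Lemma \ref{lem:cubic}.

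Finally, $a'(x_1,\dots,x_{n+2})=a(x_1,\dots,x_{n-1},y)$, where $y$ is the entrywise product of $x_n$ and $h(\cdot,x_{n+1},x_{n+2})$. Since $\|y\|_2\lesssim m\|x_n\|_\infty\|x_{n+1}\|_\infty\|x_{n+2}\|_2$, we have $\|a'\|_{\mix}\lesssim m\|a\|_{\mix}$.
\end{proof}

Below, ``with high probability'' means with probability tending to $1$ as $m\to\infty$.

\subsection{Degree four}
\begin{prop}\label{prop:four}
For all large $D$ and $m=D^2$, there is $a\in(\RR^m)^{\otimes4}$ with
\[
\|a\|_2^2\gtrsim m^4,\qquad\|a\|_{\inj}\lesssim\sqrt{m\log m},\qquad\kappa(a)\lesssim m^{3/4}\sqrt{\log m}.
\]
\end{prop}
\begin{proof}
Let $U,V,W\in(\RR^D)^{\otimes3}$ have independent centered Gaussian entries of variance $1/D$. By Lemma \ref{lem:net}, with high probability their injective norms are at most an absolute constant $\tau$. Also, with high probability their squared Euclidean norms are at least $D^2/2$. Write $U_i=U(i,\cdot,\cdot)$, and similarly $V_j$ and $W_l$. For $y,z,w\in\RR^{D\times D}$, define
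\[
\Phi(y,z,w)=\big(\Tr(U_i\,y\,V_j\,z\,W_l\,w)\big)_{i,j,l}\in\RR^{D^3}.
\]

\emph{Step 1: the norm of $\Phi$.} If $\|U\|_{\inj}\le\tau$, then for all matrices $X$ and $Y$,
\begin{equation}\label{eq:U}
\sum_i\Tr(U_iY)^2\le\tau^2\|Y\|_1^2,\qquad\sum_i\|XU_iY\|_2^2\le\tau^2\|X\|_2^2\|Y\|_2^2.
\end{equation}
The first inequality follows from the case of rank one. The second follows by summing over the rows of $X$ and the columns of $Y$.

Condition on $U$ and $V$, and assume that both have injective norm at most $\tau$. Two applications of the second inequality give
\[
\EE_W\|\Phi(y,z,w)\|_2^2=\sum_{i,j}\|wU_iyV_jz\|_2^2\le\tau^4\|y\|_2^2\|z\|_2^2\|w\|_2^2 .
\]
On the other hand, $\|yV_jzW_lw\|_1\le\|yV_jz\|_2\|W_l\|_2\|w\|$. So for every $W$, \eqref{eq:U} gives
\[
\|\Phi(y,z,w)\|_2^2\le\tau^2\sum_{j,l}\|yV_jz\|_2^2\|W_l\|_2^2\|w\|^2\le\tau^4\|y\|_2^2\|z\|_2^2\|w\|^2\|W\|_2^2 .
\]
As $\Phi$ is linear in $W$, this bounds the Lipschitz constant of $W\mapsto\|\Phi(y,z,w)\|_2$. By (G1), the hypothesis of Lemma \ref{lem:rank} (1) holds with $\Lambda=\tau^2$ and $v=3$. By cyclicity of the trace, the same argument applies to $v=1$ and $v=2$, after conditioning on the other pairs of arrays. Lemma \ref{lem:rank} (2) now shows that we can fix $U,V,W$ with the properties above and with
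\begin{equation}\label{eq:Phi}
\|\Phi(y,z,w)\|_2\lesssim\sqrt{\log D}\,\|y\|_2\|z\|_2\|w\|_2\qquad\text{for all }y,z,w.
\end{equation}

\emph{Step 2: a realization of $\Phi$.} The array of $\Phi$ is
\[
b\big((i,j,l),(\beta,\gamma),(\delta,\epsilon),(\zeta,\alpha)\big)=U(i,\alpha,\beta)\,V(j,\gamma,\delta)\,W(l,\epsilon,\zeta).
\]
Its first slot has dimension $D^3$, the other three have dimension $m$, and $\|b\|_2^2\ge m^3/8$. Let $R,S,T$ be the realizations of $U,V,W$ from Lemma \ref{lem:cubic}. The commuting contractions
\[
Y_{ijl}=R_{1,i}\otimes S_{1,j}\otimes T_{1,l},\quad R_{3,\beta}\otimes S_{2,\gamma}\otimes I,\quad I\otimes S_{3,\delta}\otimes T_{2,\epsilon},\quad R_{2,\alpha}\otimes I\otimes T_{3,\zeta}
\]
realize $b$ with constant at most $\tau^3$, on a space of dimension $(6D+2)^3$.

\emph{Step 3: shrinking the first slot.} Let $g_1,\dots,g_m$ be independent standard Gaussian vectors in $\RR^{D^3}$, and put $a(s,\cdot,\cdot,\cdot)=b(g_s,\cdot,\cdot,\cdot)$. Each of the three required estimates holds with high probability.

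First, $\|a\|_2^2$ is a sum of $m$ independent variables with mean $\|b\|_2^2$ and variance at most $2\|b\|_2^4$. So $\|a\|_2^2\gtrsim m^4$ by Chebyshev's inequality. Second, for unit vectors $x,y,z,w$, the variable $a(x,y,z,w)$ is a centered Gaussian with standard deviation $\|\Phi(y,z,w)\|_2$. So $\|a\|_{\inj}\lesssim\sqrt{m\log m}$ by \eqref{eq:Phi} and Lemma \ref{lem:net}. Third, by (G2), all $m$ operators $\sum_{i,j,l}g_s(i,j,l)Y_{ijl}$ have norm $\lesssim D^{3/2}\sqrt{\log D}$. Divide them by this bound and use them in the first slot. This realizes $a$ with constant $\lesssim m^{3/4}\sqrt{\log m}$.
\end{proof}

\subsection{Degree five}
For a set $S$ of slots, let $a_S$ be the matrix obtained from $a$ by using the slots in $S$ as row index and the other slots as column index. We write $\Tr_S$ for the partial trace over $S$. Our aim is to lower the rank of $a_S$ for all ten pairs $S$. We treat two pairs at a time, on five rapidly increasing scales.

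Throughout, $\Delta$ is a large integer and $D$ is a multiple of $\Delta$. The next lemma is a standard property of random subspaces; compare \cite{HLW,CP}.

\begin{lem}\label{lem:proj}
There is an orthogonal projection $Q$ of rank $D^2/\Delta$ on $\RR^D\otimes\RR^D$ such that $\|Q\zeta\|_2\lesssim\Delta^{-1/2}\|\zeta\|_2$ for all $\zeta$ of matrix rank at most $D/\Delta$. Both partial traces of $Q$ over one factor have norm $\lesssim D/\Delta$.
\end{lem}
\begin{proof}
Let $k=D/\Delta$ and $R=kD$, and let $H$ be a standard Gaussian $R\times D^2$ matrix. Apply (G1) and Lemma \ref{lem:net} to $(y',y'')\mapsto H(y'y'')$, with the operator norm on $y'\in\RR^{D\times k}$ and the Hilbert--Schmidt norm on $y''\in\RR^{k\times D}$. With probability at least $1-e^{-2R}$, we obtain $\|H\zeta\|_2\lesssim\sqrt R\,\|\zeta\|_2$ for all $\zeta$ of rank at most $k$. By \cite[Theorem II.13]{DS}, all $R$ singular values of $H$ are at least $D-\sqrt R-D/4\ge D/2$, with probability at least $1-e^{-D^2/32}$. Fix $H$ with both properties, and let $Q$ project onto its row space. Then $\|Q\zeta\|_2\le2\|H\zeta\|_2/D$, which gives the first assertion. The second follows from $\langle(\Tr_2Q)x,x\rangle=\sum_j\|Q(x\otimes e_j)\|_2^2$ and its analogue for $\Tr_1Q$.
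\end{proof}

\begin{lem}\label{lem:step}
Fix two disjoint pairs of slots in $\{1,\dots,5\}$, and call them special. Let $\Pi$ be the projection on $(\RR^D)^{\otimes5}$ that acts as $Q$ on each special pair and as the identity on the remaining slot. For every $b\in(\RR^{D/\Delta})^{\otimes5}$, there is $c\in\operatorname{Ran}\Pi$ with the following properties.
\begin{enumerate}
\item $\|c\|_2^2\ge D^5/2$.
\item For each pair $S$, $\|c_S\|^2\lesssim D^3\Delta\log D$ if $S$ is special, and $\|c_S\|^2\lesssim D^3\log D$ otherwise.
\item $\|c\otimes b\|_{\inj}\lesssim\sqrt{D\log D}\,\|b\|_{\inj}$, where the tensor product is taken slot by slot.
\end{enumerate}
\end{lem}
\begin{proof}
Put $c=\Delta\,\Pi G$, where $G$ is a standard Gaussian array. We show that each property holds with probability tending to $1$ as $\Delta\to\infty$. For (1), note that $\Pi$ has rank $D^5/\Delta^2$.

For (2), Lemma \ref{lem:proj} gives $\|\Tr_J\Pi\|\lesssim D^{|J|}\Delta^{-e(J)}$, where $e(J)$ is the number of special pairs that meet $J$. We have
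\[
\EE\,c_Sc_S^T=\Delta^2\Tr_{S^c}\Pi,\qquad \EE\,c_S^Tc_S=\Delta^2\Tr_S\Pi.
\]
Here $e(S^c)=1$ if $S$ is special, and $e(S^c)=2$ otherwise. Also $e(S)\ge1$, so the second matrix has norm $\lesssim D^2\Delta\le D^3$. Now apply (G2).

For (3), identify the vectors in each slot of $c\otimes b$ with $D\times(D/\Delta)$ matrices. Then
\[
(c\otimes b)(y_1,\dots,y_5)=\Delta\langle G,\Pi\zeta\rangle,\qquad\zeta=(y_1\otimes\dots\otimes y_5)b.
\]
The tensor $\zeta$ lies in $\bigotimes_u\operatorname{Ran}y_u$. By Lemma \ref{lem:proj}, the restriction of $Q$ to $\operatorname{Ran}y_u\otimes\operatorname{Ran}y_{u'}$ has norm $\lesssim\Delta^{-1/2}$. Hence $\Delta\|\Pi\zeta\|_2\lesssim\|\zeta\|_2$. Summing over the rows of the $y_u$ with $u\ne v$ shows that $\|\zeta\|_2\le\|b\|_{\inj}\pi_v(y)$ for each $v$. Thus $(c\otimes b)(y)$ is a centered Gaussian with standard deviation $\lesssim\|b\|_{\inj}\pi_v(y)$. Apply Lemma \ref{lem:rank} with $\Lambda\approx\sqrt D\,\|b\|_{\inj}$.
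\end{proof}

\begin{prop}\label{prop:five}
For all large $\Delta$ and $m=\Delta^{31}$, there is $a\in(\RR^m)^{\otimes5}$ with
\[
\|a\|_2^2\gtrsim m^5,\qquad\|a\|_{\inj}\lesssim\sqrt m\,(\log m)^{5/2},\qquad\kappa(a)\lesssim m\Delta^{-1/2}(\log m)^4 .
\]
\end{prop}
\begin{proof}
\emph{Step 1: the array.} For $t=1,\dots,5$, let $D_t=\Delta^{2^{t-1}}$. Then $\prod_{s<t}D_s=D_t/\Delta$ and $\prod_tD_t=m$. Declare the pairs $\{t-1,t+1\}$ and $\{t-2,t+2\}$, taken modulo $5$, to be special at stage $t$. Every pair is special at exactly one stage. Starting from the scalar $b=1$, apply Lemma \ref{lem:step} five times, with $D=D_t$, each time replacing $b$ by $c\otimes b$. The final array $b\in(\RR^m)^{\otimes5}$ satisfies
\begin{equation}\label{eq:b}
\|b\|_2^2\gtrsim m^5,\qquad\|b\|_{\inj}\lesssim\sqrt m\,(\log m)^{5/2},\qquad\|b_S\|^2\lesssim m^3\Delta(\log m)^5\quad(|S|=2).
\end{equation}
Let $E_S$ be the tensor product of the copies of $\RR^m$ in the slots $S$. For a pair $S$, let $Q_S$ be the projection on $E_S$ that acts as $Q$ on the factor from the stage at which $S$ is special, and as the identity on the other four factors. Then
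\begin{equation}\label{eq:QS}
(Q_S\otimes I)b=b,\qquad\|\Tr_{\{v\}}Q_S\|\lesssim m/\Delta\quad(v\in S).
\end{equation}

\emph{Step 2: commuting operators.} Let $\HHH=\bigoplus_{S\subset\{1,\dots,5\}}\HHH_S$, where
\[
\HHH_S=\begin{cases}E_S,&|S|\le1,\\ \operatorname{Ran}Q_S,&|S|=2,\\ \operatorname{Ran}Q_{S^c},&|S|=3,\\ E_{S^c},&|S|\ge4,\end{cases}
\]
and $E_\emptyset=\RR$. For a vector $x$ in slot $v$, define $T_v(x)$ to be zero on $\HHH_S$ if $v\in S$. If $v\notin S$, let it map $\HHH_S$ into $\HHH_{S\cup\{v\}}$ by
\[
T_v(x)y=\begin{cases}yx,&|S|=0,\\ Q_{S\cup\{v\}}(x\otimes y),&|S|=1,\\ b(x\otimes y,\cdot),&|S|=2,\\ y(x,\cdot),&|S|=3,4.\end{cases}
\]
All tensor factors are placed in their own slots. By \eqref{eq:QS}, the third line takes values in $\HHH_{S\cup\{v\}}$.

These operators commute. Indeed, $T_v(x)T_u(x')$ vanishes on $\HHH_S$ unless $u,v$ are distinct and outside $S$. In that case, it sends $y$ to $yQ_{\{u,v\}}(x\otimes x')$ if $|S|=0$, to $b(x\otimes x'\otimes y,\cdot)$ if $|S|=1,2$ (using \eqref{eq:QS}), and to $y(x\otimes x',\cdot)$ if $|S|=3$. Each expression is unchanged when the two operators are interchanged. Moreover, $T_1(x_1)\cdots T_5(x_5)$ maps $1\in\HHH_\emptyset$ to $b(x_1,\dots,x_5)\in\HHH_{\{1,\dots,5\}}$.

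\emph{Step 3: a random change of basis.} For each slot $v$, let $x_{v,1},\dots,x_{v,m}$ be the columns of a Haar distributed orthogonal matrix, and put
\[
a(i_1,\dots,i_5)=b(x_{1,i_1},\dots,x_{5,i_5}).
\]
Then $a$ has the same Euclidean and injective norms as $b$. Each column $x$ is distributed like a normalized Gaussian vector. So (G2) shows that, outside an event of probability at most $m^{-2}$,
\[
\big\|T_v(x)|_{\HHH_S}\big\|\lesssim\sigma\sqrt{(\log m)/m},
\]
where $\sigma$ is computed from $Y_i=T_v(e_i)|_{\HHH_S}$.

If $|S|=1$, then $\sum Y_i^*Y_i=\Tr_{\{v\}}Q_{S\cup\{v\}}$ and $\sum Y_iY_i^*=I$. So $\sigma^2\lesssim m/\Delta$ by \eqref{eq:QS}. The maps for $|S|=3$ are adjoints of maps of this kind. If $|S|=2$ and $S'=(S\cup\{v\})^c$, then the two sums are the restrictions of $b_Sb_S^T$ and $b_{S'}b_{S'}^T$. So $\sigma^2\lesssim m^3\Delta(\log m)^5$ by \eqref{eq:b}.

By the union bound, we can fix the bases so that $\|T_v(x_{v,i})|_{\HHH_S}\|\le\lambda_{|S|}$ for all $v,i$ and $|S|\le4$, where
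\[
\lambda_0=\lambda_4=1,\qquad\lambda_1=\lambda_3\approx\sqrt{(\log m)/\Delta},\qquad\lambda_2\approx m\sqrt\Delta\,(\log m)^3.
\]
Divide each block by $\lambda_{|S|}$. This preserves commutativity, because the factor depends only on $|S|$. The resulting operators are contractions, because different blocks have orthogonal ranges. They realize $a$ with constant $\lambda_1^2\lambda_2\approx m\Delta^{-1/2}(\log m)^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By \eqref{eq:mix}, the arrays of Propositions \ref{prop:four} and \ref{prop:five} satisfy
\[
\Theta(a)\gtrsim\frac{m^{3/4}}{\log m}\qquad\text{and}\qquad\Theta(a)\gtrsim\frac{m^{1+1/62}}{(\log m)^{13/2}},
\]
respectively. Each use of Lemma \ref{lem:glue} raises the degree by $2$ and the exponent by $1/2$. By \eqref{eq:Theta}, the asserted bounds hold for $d=nm$, where $m$ is a large square if $n$ is even and a large $31$st power if $n$ is odd. Consecutive values of $m$ have bounded ratio, and $C(d,n)\ge1$ is nondecreasing in $d$. So the bounds hold for all $d\ge2$. The last assertion follows by comparison with \eqref{eq:Dixon}.
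\end{proof}

\section{Appendix: The Steiner system construction}

We explain why we do not regard \cite[Theorem 1.1 (1)]{GMS} as established for $n\ge4$. We refer to the arXiv version, and claim no priority for the observation. The proof uses a partial Steiner system $\mathcal S$ of $n$-element subsets of $\{1,\dots,d\}$ with $|\mathcal S|\gtrsim_nd^{n-1}$. One block of the operator $T_l$ is defined on orthonormal vectors by
\[
T_l\,e(j_1,\dots,j_{n-2})=\sum_{i=1}^d\gamma_{\{i,l,j_1,\dots,j_{n-2}\}}f_i,
\]
where $\gamma$ takes the values $\pm1$ on $\mathcal S$ and vanishes elsewhere. It is asserted that $\|T_l\|=1$. However, some $l$ belongs to $\gtrsim_nd^{n-2}$ members of $\mathcal S$. For this $l$, the block has $\gtrsim_nd^{n-2}$ entries of modulus one, but only $d$ rows. Hence $\|T_l\|\gtrsim_nd^{(n-3)/2}$, which is unbounded when $n\ge4$. The case $n=3$ is not affected.

\end{document}
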